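\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linktocpage]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\met}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\scrV}{\mathscr{V}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrK}{\mathscr{K}}
\newcommand{\Pc}{\mathscr{P}_{\mathrm{c}}}
\newcommand{\wTCD}{\mathrm{wTCD}}
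\newcommand{\STD}{\mathrm{STD}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Mid}{Mid}

\begin{document}

\title[Good timelike geodesics from a truncated entropy]{Good timelike geodesics\\ from a truncated entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braun has shown that under the weak timelike curvature-dimension condition $\wTCD_p^e(K,N)$, with no nonbranching hypothesis, strongly timelike $p$-dualizable measures with compact supports and bounded densities are joined by a geodesic along which the entropy inequality holds and the densities stay bounded. We give a short, self-contained proof. A single minimization of a truncated entropy yields both properties, and replaces the two rearrangement arguments, going back to Rajala, on which the known proof rests. The density bound comes out slightly sharper.
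\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Bounded densities under synthetic Ricci bounds}
The curvature-dimension conditions of Sturm \cite{sturm} and Lott--Villani \cite{lott} ask for convexity of an entropy along some Wasserstein geodesic between two given measures. If geodesics branch, an entropy inequality of this kind gives no direct pointwise control of the interpolating densities. Rajala \cite{rajalaA} proved that one can nevertheless select a geodesic with uniformly bounded densities. By \cite{rajalaB,agmr}, the selection can be made compatible with the entropy inequality.

\subsection*{The Lorentzian counterpart}
Cavalletti and Mondino \cite{cm} introduced timelike curvature-dimension conditions on the Lorentzian spaces of Kunzinger and S\"amann \cite{ks}. Braun \cite{braun} carried Rajala's results over to this setting; a version for variable curvature bounds is in \cite[Thm.~3.26]{bm}. An additional difficulty here is that the weak condition $\wTCD_p^e(K,N)$ applies only to \emph{strongly timelike $p$-dualizable} pairs of measures, so this property must survive every step of the construction.

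\subsection*{Objective}
Our aim is a simpler proof of the main theorem of \cite{braun}. The terminology is recalled in Section~\ref{Sec:Prelim}. For a probability measure $\mu=\rho\,\meas$ and a coupling $\omega$, put
\[
\scrU_N(\mu):=\rme^{-\Ent_\meas(\mu)/N},\qquad
\scrV_N(\mu):=\Vert\rho\Vert_\infty^{-1/N},\qquad
T_\omega:=\Vert\tau\Vert_{L^2(\omega)}.
\]
Both functionals are zero if $\mu$ is not absolutely continuous. As usual, $K^-:=\max\{-K,0\}$.

\begin{theorem}\label{Th:Main}
Fix $p\in(0,1)$, $K\in\R$, and $N\in(0,\infty)$. Let $(M,\met,\meas,\ll,\leq,\tau)$ be a measured Lorentzian geodesic space which is causally closed, $\scrK$-globally hyperbolic, and regular, and which obeys $\wTCD_p^e(K,N)$. Let $\mu_0=\rho_0\,\meas$ and $\mu_1=\rho_1\,\meas$ be compactly supported probability measures with bounded densities forming a strongly timelike $p$-dualizable pair, and set $D:=\sup\tau(\spt\mu_0\times\spt\mu_1)$.

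Then there are a chronological $\ell_p$-optimal coupling $\omega$ of $\mu_0$ and $\mu_1$ and a timelike proper-time parametrized $\ell_p$-geodesic $(\mu_t)_{t\in[0,1]}$ joining them such that for all $t\in[0,1]$,
\begin{align}
\scrU_N(\mu_t)&\geq\sigma_{K,N}^{(1-t)}(T_\omega)\,\scrU_N(\mu_0)+\sigma_{K,N}^{(t)}(T_\omega)\,\scrU_N(\mu_1),\label{Eq:U}\\
\scrV_N(\mu_t)&\geq\sigma_{-K^-,N}^{(1-t)}(D)\,\scrV_N(\mu_0)+\sigma_{-K^-,N}^{(t)}(D)\,\scrV_N(\mu_1).\label{Eq:V}
\end{align}
In particular, $\mu_t=\rho_t\,\meas$ has finite entropy and, with $R:=\max\{\Vert\rho_0\Vert_\infty,\Vert\rho_1\Vert_\infty\}$,
\begin{equation}\label{Eq:Bound}
\Vert\rho_t\Vert_\infty\leq\cosh\!\big(D\sqrt{K^-/N}/2\big)^N R\leq\rme^{D\sqrt{K^-N}/2}\,R.
\end{equation}
\end{theorem}

A geodesic with \eqref{Eq:U} and uniformly bounded densities is called \emph{good} in \cite[Def.~1.1]{braun}.\footnote{In the arXiv text of that definition, the last $\mu_1$ in \eqref{Eq:U} is misprinted as $\mu_0$; compare \cite[Prop.~3.7]{braun}.} Inequality \eqref{Eq:U} and the outer bound in \eqref{Eq:Bound} constitute \cite[Thm.~1.2]{braun}. The refinement \eqref{Eq:V} comes at no extra cost.

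\subsection*{Proof strategy for Theorem~\ref{Th:Main}}
The geodesic is built by bisection, so the main task is to find a midpoint which has both small entropy and small density. The earlier proofs need two stages for this. They first minimize the mass in excess of a density threshold, and show by a rearrangement that the minimum is zero \cite[Prop.~3.11]{rajalaA}, \cite[Prop.~3.11, Cor.~3.12]{braun}. The resulting midpoints then serve as competitors in a second, more delicate rearrangement, which bounds the density of the entropy minimizer \cite[Prop.~3.5]{rajalaB}, \cite[Prop.~3.13]{braun}.

We minimize one functional instead. Let $c$ be the desired density bound. Take the entropy integrand in the form $r\log(r/c)-r$, and freeze it at its minimal value for $r\geq c$. Removing mass from the set $A$ where the density is at least $c$ is then free to first order, while adding mass outside $A$ is a strict gain. Hence, at a minimizer, no rerouting of the mass that passes through $A$ can leave $A$. The curvature condition now forces $A$ to be so large that the density cannot exceed $c$ on it. The minimizer therefore does not feel the truncation, and so it minimizes the true entropy as well. This is Proposition~\ref{Pr:Midpoint}.

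Three further changes shorten the rest.
\begin{itemize}
\item We work with measures on triples of points, for which compactness is immediate. Curves are constructed only once, at the end. The compactness theory for geodesic plans \cite[Prop.~B.11]{braunR} used in \cite{braun} is not needed.
\item The coupling $\omega$ is chosen at the outset, rather than tracked through the bisection.
\item The functional $\scrV_N$ obeys the same kind of midpoint inequality as $\scrU_N$, so one induction proves both \eqref{Eq:U} and \eqref{Eq:V}.
\end{itemize}

Several ingredients are borrowed. Bisection through minimizing midpoints is from \cite{rajalaA}, where the idea is attributed to Sturm. Exchanging part of a plan and spreading mass by Jensen's inequality are also from \cite{rajalaA}, and the induction with distortion coefficients follows \cite{bacher,rajalaB}. Lemma~\ref{Le:Halves}(ii) is the midpoint case of \cite[Lem.~3.1]{braun}, which Braun bases on a communication with Cavalletti and Mondino. The continuity and rectifiability arguments in Lemma~\ref{Le:Lift} are McCann's \cite[Lem.~2, Lem.~5]{mccann}. We prove all of these in the form required. Truncating an integrand and checking afterwards that the truncation is inactive is a standard variational device, but we have not seen it applied to this problem.

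\subsection*{Organization}
Section~\ref{Sec:Prelim} contains the definitions and the background facts we use. Section~\ref{Sec:Proof} proves Theorem~\ref{Th:Main}.

\section{Optimal transport on Lorentzian spaces}\label{Sec:Prelim}

From now on, the space and the parameters $p$, $K$, and $N$ are as in Theorem~\ref{Th:Main}.

\subsection{Lorentzian geodesic spaces}
The metric space $(M,\met)$ is proper, $\meas$ is a Radon measure, and $\leq$ is a preorder containing $\ll$. The time separation $\tau\geq0$ is positive exactly on $M_\ll^2:=\{(x,y):x\ll y\}$, and satisfies the reverse triangle inequality
\begin{equation}\label{Eq:Reverse}
\tau(x,y)\geq\tau(x,z)+\tau(z,y)\qquad\text{if }x\leq z\leq y.
\end{equation}
A $\met$-Lipschitz curve $\gamma\colon[0,1]\to M$ is \emph{causal} if $\gamma_s\leq\gamma_t$ for all $s<t$, and \emph{timelike} if $\gamma_s\ll\gamma_t$ for all $s<t$. Its $\tau$-length is the infimum of $\sum_i\tau(\gamma_{t_i},\gamma_{t_{i+1}})$ over all partitions; this is additive under concatenation. A \emph{geodesic} is a causal curve of $\tau$-length $\tau(\gamma_0,\gamma_1)$.

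The geometric hypotheses enter through the following properties. The first restates definitions, and the other two are basic results of \cite{ks}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The relation $\leq$ is closed. For compact $C_0,C_1\subset M$, the set of all $z$ with $x\leq z\leq y$ for some $x\in C_0$ and $y\in C_1$ is compact. The causal curves in a given compact set have uniformly bounded $\met$-length. Distinct causally related points are joined by a geodesic.
\item\label{G2} The function $\tau$ is finite and continuous \cite[Thm.~3.28]{ks}. In particular, $\tau(x,x)=0$.
\item\label{G3} A geodesic $\gamma$ with $\gamma_0\ll\gamma_1$ has no nonconstant null piece: $\gamma_s\ll\gamma_t$ whenever $s<t$ and $\gamma_s\neq\gamma_t$ \cite[Thm.~3.18]{ks}.
\end{enumerate}
For a timelike geodesic $\gamma$, we denote by $\sfr(\gamma)$ its \emph{proper-time parametrization} \cite[Cor.~3.35]{ks}. This is the continuous reparametrization $\eta$ of $\gamma$ with
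\begin{equation}\label{Eq:Proper}
\tau(\eta_s,\eta_t)=(t-s)\,\tau(\eta_0,\eta_1)>0\qquad\text{for all }s<t.
\end{equation}

\subsection{Couplings, geodesics, and midpoints}
We write $\scrP(X)$ for the Borel probability measures on $X$, with the weak topology, and $\Pc(M)$ for those on $M$ with compact support. Let $\mu_0,\mu_1\in\Pc(M)$. We denote by $J(\mu_0,\mu_1)$ the compact set given by \ref{G1} for $C_i=\spt\mu_i$.

A coupling of $\mu_0$ and $\mu_1$ is \emph{causal} if it is concentrated on $\{x\leq y\}$, and \emph{chronological} if it is concentrated on $M_\ll^2$. The causal couplings form a compact set $\Pi_\leq(\mu_0,\mu_1)$, on which
\[
C(\omega):=\int\tau^p\,\rmd\omega
\]
is continuous. The maximizers of $C$ are the \emph{$\ell_p$-optimal} couplings. They form a compact set $\Opt(\mu_0,\mu_1)$, which is nonempty as soon as a causal coupling exists.

A set $\Gamma\subset M_\ll^2$ is \emph{cyclically monotone} if
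\[
\sum_{i=1}^n\tau(x_i,y_i)^p\geq\sum_{i=1}^n\tau(x_{i+1},y_i)^p
\]
for all $(x_1,y_1),\dots,(x_n,y_n)\in\Gamma$ such that $x_{i+1}\leq y_i$ for every $i$, where $x_{n+1}:=x_1$.

\begin{definition}\label{Def:STD}
A pair $(\mu_0,\mu_1)\in\Pc(M)^2$ is \emph{strongly timelike $p$-dualizable}, written $(\mu_0,\mu_1)\in\STD_p$, if it has a causal coupling and there is a cyclically monotone Borel set $\Gamma\subset M_\ll^2$ such that for all $\omega\in\Pi_\leq(\mu_0,\mu_1)$,
\[
\omega\in\Opt(\mu_0,\mu_1)\quad\Longleftrightarrow\quad\omega[\Gamma]=1.
\]
\end{definition}

For compact supports, this is equivalent to the definition in \cite{cm,braun}. The integrable majorant of the cost required there can be taken constant, and $\Gamma$ can be intersected with $\spt\mu_0\times\spt\mu_1$.

As in \cite{braun}, a \emph{timelike proper-time parametrized $\ell_p$-geodesic} is a family $(\mu_t)_{t\in[0,1]}$ in which $\mu_t$ is the law of $\sfr(\gamma)_t$, where $\gamma$ is a random timelike geodesic and the law of $(\gamma_0,\gamma_1)$ is a chronological optimal coupling.

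We use coordinates $(x,z,y)$ on $M^3$, and write $\alpha_x$, $\alpha_{xz}$, and so on for the marginals of $\alpha\in\scrP(M^3)$. Define
\begin{align*}
Z&:=\{(x,z,y):x\leq z\leq y,\ \tau(x,z)=\tau(z,y)=\tau(x,y)/2\},\\
\Mid(\mu_0,\mu_1)&:=\{\alpha\in\scrP(M^3):\alpha[Z]=1,\ \alpha_{xy}\in\Opt(\mu_0,\mu_1)\}.
\end{align*}
For $\alpha\in\Mid(\mu_0,\mu_1)$, we call $\alpha_z$ a \emph{midpoint} of $\mu_0$ and $\mu_1$. Since $Z$ is closed, $\Mid(\mu_0,\mu_1)$ is a compact subset of $\scrP(J(\mu_0,\mu_1)^3)$. By \eqref{Eq:Reverse} and strict concavity of $r\mapsto r^p$,
\begin{equation}\label{Eq:Three}
\tau(x,y)^p\geq2^{p-1}\big[\tau(x,z)^p+\tau(z,y)^p\big]\qquad\text{if }x\leq z\leq y,
\end{equation}
with equality exactly on $Z$.

We also use the gluing lemma \cite[Ch.~1]{villani}: a coupling of $\mu_0$ and $\nu$ and a coupling of $\nu$ and $\mu_1$ are always the $xz$- and $zy$-marginals of some measure on $M^3$.

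\subsection{The timelike curvature-dimension condition}
For $\mu\in\Pc(M)$, the entropy $\Ent_\meas(\mu)$ is $\int\rho\log\rho\,\rmd\meas$ if $\mu=\rho\,\meas$, and $\infty$ otherwise. If $\mu$ is concentrated on the Borel set $A$, Jensen's inequality gives the second of the bounds
\begin{equation}\label{Eq:Jensen}
\scrV_N(\mu)\leq\scrU_N(\mu)\leq\meas[A]^{1/N};
\end{equation}
the first is obvious. For compact $J\subset M$, both functionals are upper semicontinuous on $\scrP(J)$. For $\scrU_N$ this is lower semicontinuity of the entropy \cite[Thm.~29.20]{villani}, and for $\scrV_N$ it holds because the sets $\{\mu:\mu\leq c\,\meas\}$ are closed.

For $k<\pi^2$, let $t\mapsto\sigma_k^{(t)}$ solve $f''+kf=0$ with $f(0)=0$ and $f(1)=1$. For $k\geq\pi^2$, set $\sigma_k^{(t)}:=\infty$. The distortion coefficients are $\sigma_{K,N}^{(t)}(\vartheta):=\sigma_{K\vartheta^2/N}^{(t)}$. We abbreviate $\sigma_k:=\sigma_k^{(1/2)}$. This is positive and nondecreasing in $k$, since
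\[
\sigma_k=\frac1{2\cos(\sqrt k/2)}\qquad\text{for }k<\pi^2,
\]
where $\cos(\sqrt k/2)$ means $\cosh(\sqrt{-k}/2)$ if $k<0$. By the addition formulas, every solution of $f''+kf=0$ with $k<\pi^2$ satisfies
\begin{equation}\label{Eq:ODE}
f(t)=\sigma_{4\delta^2k}\,\big[f(t-\delta)+f(t+\delta)\big]\qquad\text{for }0<\delta\leq1/2.
\end{equation}

The condition $\wTCD_p^e(K,N)$ \cite[Def.~3.2]{cm}, in the formulation of \cite{braun}, says that every pair in $\STD_p$ with finite entropies admits a chronological optimal coupling and a timelike proper-time parametrized $\ell_p$-geodesic satisfying \eqref{Eq:U}. We use it only at $t=1/2$, where it gives the following.
\begin{enumerate}[label=(W)]
\item\label{W} If $(\mu_0,\mu_1)\in\STD_p$ and both measures have bounded densities, there are $\omega\in\Opt(\mu_0,\mu_1)$ and $\beta\in\Mid(\mu_0,\mu_1)$ with
\[
\scrU_N(\beta_z)\geq\sigma_{KT_\omega^2/N}\,\big[\scrU_N(\mu_0)+\scrU_N(\mu_1)\big].
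\]
\end{enumerate}
The left-hand side is finite by \eqref{Eq:Jensen}, so necessarily $KT_\omega^2/N<\pi^2$.

\section{Existence of good geodesics}\label{Sec:Proof}

\subsection{Heredity of strong timelike $p$-dualizability}
We shall apply \ref{W} to portions and to halves of a transport. The next two lemmas allow this. In their proofs, $\Gamma$ is the set from Definition~\ref{Def:STD} for $(\mu_0,\mu_1)$.

\begin{lemma}\label{Le:Portion}
Let $(\mu_0,\mu_1)\in\STD_p$ and $\alpha\in\Mid(\mu_0,\mu_1)$. Suppose that $\alpha'\in\scrP(M^3)$ and $a>0$ satisfy $a\,\alpha'\leq\alpha$. Then $(\alpha'_x,\alpha'_y)\in\STD_p$, and
\begin{align*}
\alpha_{xy}+a\,(\omega-\alpha'_{xy})&\in\Opt(\mu_0,\mu_1)&&\text{for all }\omega\in\Opt(\alpha'_x,\alpha'_y),\\
\alpha+a\,(\beta-\alpha')&\in\Mid(\mu_0,\mu_1)&&\text{for all }\beta\in\Mid(\alpha'_x,\alpha'_y).
\end{align*}
\end{lemma}

\begin{proof}
For any $\omega\in\Pi_\leq(\alpha'_x,\alpha'_y)$, the measure $\hat\omega:=(\alpha_{xy}-a\,\alpha'_{xy})+a\,\omega$ belongs to $\Pi_\leq(\mu_0,\mu_1)$. Optimality of $\alpha_{xy}$ gives $C(\omega)\leq C(\alpha'_{xy})$, with equality if and only if $\hat\omega$ is optimal. Thus $\omega$ is optimal if and only if $\hat\omega$ is, which yields both displayed claims. Since $\alpha_{xy}$ is concentrated on $\Gamma$, optimality of $\hat\omega$ is also equivalent to $\omega[\Gamma]=1$. So the same set $\Gamma$ works for $(\alpha'_x,\alpha'_y)$.
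\end{proof}

\begin{lemma}\label{Le:Halves}
Let $\nu$ be a midpoint of a pair $(\mu_0,\mu_1)\in\STD_p$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\beta\in\scrP(M^3)$ satisfies $\beta_{xz}\in\Opt(\mu_0,\nu)$ and $\beta_{zy}\in\Opt(\nu,\mu_1)$, then $\beta\in\Mid(\mu_0,\mu_1)$.
\item Both $(\mu_0,\nu)$ and $(\nu,\mu_1)$ belong to $\STD_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha\in\Mid(\mu_0,\mu_1)$ with $\alpha_z=\nu$, and set $L:=C(\alpha_{xy})$. Then $C(\alpha_{xz})=C(\alpha_{zy})=2^{-p}L$. Whenever $\beta_{xz}\in\Pi_\leq(\mu_0,\nu)$ and $\beta_{zy}\in\Pi_\leq(\nu,\mu_1)$, \eqref{Eq:Three} gives
\[
L\geq C(\beta_{xy})\geq2^{p-1}\big[C(\beta_{xz})+C(\beta_{zy})\big],
\]
with equality throughout if and only if $\beta\in\Mid(\mu_0,\mu_1)$. Gluing an arbitrary causal coupling of one half to the other half of $\alpha$, we see that $\alpha_{xz}$ and $\alpha_{zy}$ are optimal. Hence $\beta\in\Mid(\mu_0,\mu_1)$ if and only if $\beta_{xz}$ and $\beta_{zy}$ are both optimal. This proves (i).

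For (ii) we treat $(\mu_0,\nu)$; the other pair is symmetric. Disintegrate $\rmd\alpha_{zy}(z,y)=\rmd q_z(y)\,\rmd\nu(z)$ with a Borel probability kernel $q$, and define the Borel sets
\begin{align*}
B&:=\{(x,z,y)\in Z:(x,y)\in\Gamma\},\\
\Gamma'&:=\{(x,z):(x,z,y)\in B\text{ for }q_z\text{-a.e. }y\}\subset M_\ll^2.
\end{align*}
Given $\omega\in\Pi_\leq(\mu_0,\nu)$, let $\rmd\beta:=\rmd q_z(y)\,\rmd\omega(x,z)$. Then $\beta_{zy}=\alpha_{zy}$ is optimal, and so
\[
\omega\in\Opt(\mu_0,\nu)\ \Longleftrightarrow\ \beta\in\Mid(\mu_0,\mu_1)\ \Longleftrightarrow\ \beta[B]=1\ \Longleftrightarrow\ \omega[\Gamma']=1.
\]
It remains to see that $\Gamma'$ is cyclically monotone. Let $(x_i,z_i)\in\Gamma'$ with $x_{i+1}\leq z_i$, and pick $y_i$ with $(x_i,z_i,y_i)\in B$. By \eqref{Eq:Three}, its equality case, and cyclical monotonicity of $\Gamma$,
\begin{align*}
\sum_i\big[\tau(x_i,z_i)^p+\tau(z_i,y_i)^p\big]&=2^{1-p}\sum_i\tau(x_i,y_i)^p\geq2^{1-p}\sum_i\tau(x_{i+1},y_i)^p\\
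&\geq\sum_i\big[\tau(x_{i+1},z_i)^p+\tau(z_i,y_i)^p\big].
\end{align*}
Now cancel the terms $\tau(z_i,y_i)^p$.
\end{proof}

\subsection{Good midpoints}
Given $j,k\in\R$, we call a pair $(\mu_0,\mu_1)\in\STD_p$ \emph{$(j,k)$-admissible} if both measures have bounded densities and every $\omega\in\Opt(\mu_0,\mu_1)$ satisfies
\[
K\tau^2/N\geq j\quad\omega\text{-a.e.}\qquad\text{and}\qquad KT_\omega^2/N\geq k.
\]
By the observation after \ref{W}, this forces $j,k<\pi^2$.

\begin{proposition}\label{Pr:Midpoint}
Every $(j,k)$-admissible pair $(\mu_0,\mu_1)$ has a midpoint $\nu$ with
\begin{align*}
\scrU_N(\nu)&\geq\sigma_k\,\big[\scrU_N(\mu_0)+\scrU_N(\mu_1)\big],\\
\scrV_N(\nu)&\geq\sigma_j\,\big[\scrV_N(\mu_0)+\scrV_N(\mu_1)\big].
\end{align*}
\end{proposition}

\begin{proof}
Let $J:=J(\mu_0,\mu_1)$, and define $c\in(0,\infty)$ by
\[
c^{-1/N}:=\sigma_j\,\big[\scrV_N(\mu_0)+\scrV_N(\mu_1)\big].
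\]
The second claim then reads $\nu\leq c\,\meas$. Define
\[
h(r):=\begin{cases}r\log(r/c)-r&\text{if }0\leq r\leq c,\\-c&\text{if }r\geq c.\end{cases}
\]
This function is bounded, continuous, convex, and nonincreasing. It is strictly decreasing on $[0,c]$, and $h'(c)=0$. For $\nu\in\scrP(J)$ with Lebesgue decomposition $\nu=\rho\,\meas+\nu_\perp$, the \emph{truncated entropy} is
\[
\scrH(\nu):=\int_Jh(\rho)\,\rmd\meas.
\]
Since $h(r)\leq r\log(r/c)-r$ for all $r\geq0$,
\begin{equation}\label{Eq:Compare}
\scrH(\nu)+1+\log c\leq\Ent_\meas(\nu),\qquad\text{with equality if }\nu\leq c\,\meas.
\end{equation}

\textbf{Step 1.} \textit{Existence of a minimizer.}
The functional $\scrH$ is lower semicontinuous. Indeed, let $\nu_n\to\nu$, and let $\rho_n$ and $\rho$ be the densities of the absolutely continuous parts. Pass to a subsequence along which $\scrH(\nu_n)$ tends to its lower limit and $g_n:=\min\{\rho_n,c\}$ converges weakly in $L^2(J,\meas)$ to some $g$. From $g_n\,\meas\leq\nu_n$ we get $g\,\meas\leq\nu$, so $g\leq\rho$ a.e. Monotonicity and convexity of $h$ give
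\[
\scrH(\nu)\leq\int_Jh(g)\,\rmd\meas\leq\liminf_{n\to\infty}\int_Jh(g_n)\,\rmd\meas=\liminf_{n\to\infty}\scrH(\nu_n).
\]
The set $\Mid(\mu_0,\mu_1)$ is compact, and nonempty by \ref{W}. So we may fix an element $\alpha$ whose midpoint $\nu:=\alpha_z=\rho\,\meas+\nu_\perp$ minimizes $\scrH$ among all midpoints.

\textbf{Step 2.} \textit{The density bound.}
Let $A\subset J$ be the union of $\{\rho\geq c\}$ and an $\meas$-null Borel set carrying $\nu_\perp$. Then $\nu\geq c\,\meas$ on $A$, while $\nu=\rho\,\meas$ with $\rho<c$ on $J\setminus A$. To obtain $\nu\leq c\,\meas$, it thus suffices to prove
\begin{equation}\label{Eq:Goal}
a:=\nu[A]\leq c\,\meas[A].
\end{equation}

Assume $a>0$, and let $\alpha'$ be $\alpha$ conditioned on $\{z\in A\}$. Then $a\,\alpha'\leq\alpha$; in particular, $a\,\alpha'_x\leq\mu_0$ and $a\,\alpha'_y\leq\mu_1$. By Lemma~\ref{Le:Portion}, $(\alpha'_x,\alpha'_y)\in\STD_p$. By the same lemma, each optimal coupling $\omega$ of this pair is absolutely continuous with respect to an optimal coupling of $\mu_0$ and $\mu_1$, whence $KT_\omega^2/N\geq j$. So \ref{W} and \eqref{Eq:Jensen} provide $\beta\in\Mid(\alpha'_x,\alpha'_y)$ with
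\begin{equation}\label{Eq:Spread}
\scrU_N(\beta_z)\geq\sigma_j\,\big[\scrV_N(\alpha'_x)+\scrV_N(\alpha'_y)\big]\geq(a/c)^{1/N}.
\end{equation}
In particular, $\beta_z=b\,\meas$ for some density $b$ on $J$.

For $\varepsilon\in(0,1)$, Lemma~\ref{Le:Portion} with $\varepsilon a$ in place of $a$ shows that
\[
\nu_\varepsilon:=\nu-\varepsilon\,\nu|_A+\varepsilon ab\,\meas
\]
is a midpoint of $\mu_0$ and $\mu_1$. Its absolutely continuous part has density at least $(1-\varepsilon)c$ a.e.\ on $A$, and equal to $\rho+\varepsilon ab$ on $J\setminus A$. By minimality of $\nu$, and by monotonicity and convexity of $h$,
\[
0\leq\frac{\scrH(\nu_\varepsilon)-\scrH(\nu)}\varepsilon\leq\meas[A]\,\frac{h((1-\varepsilon)c)-h(c)}\varepsilon+\int_{J\setminus A}\big[h(\rho+ab)-h(\rho)\big]\,\rmd\meas.
\]
The first term on the right tends to zero with $\varepsilon$, because $h'(c)=0$. So the integral is nonnegative. Its integrand is nonpositive, and it is negative wherever $b>0$, since $\rho<c$ on $J\setminus A$. Hence $\beta_z$ is concentrated on $A$. Now \eqref{Eq:Jensen} and \eqref{Eq:Spread} give $\meas[A]\geq a/c$, which is \eqref{Eq:Goal}.

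\textbf{Step 3.} \textit{The entropy bound.}
By Step 2 and \eqref{Eq:Compare}, every midpoint $\nu'$ of $\mu_0$ and $\mu_1$ satisfies
\[
\Ent_\meas(\nu)=\scrH(\nu)+1+\log c\leq\scrH(\nu')+1+\log c\leq\Ent_\meas(\nu').
\]
Taking for $\nu'$ the midpoint from \ref{W} proves the first claim.
\end{proof}

\subsection{From midpoints to a geodesic}
Let $\DD_n:=2^{-n}\mathbf{Z}\cap[0,1]$ and $\DD:=\bigcup_{n\geq0}\DD_n$. For $t\in\DD_n\setminus\DD_{n-1}$ with $n\geq1$, write $t^\pm:=t\pm2^{-n}$.

\begin{lemma}\label{Le:Lift}
Let $(\mu_t)_{t\in\DD}$ be a family in $\Pc(M)$ such that $(\mu_0,\mu_1)\in\STD_p$ and $\mu_t$ is a midpoint of $\mu_{t^-}$ and $\mu_{t^+}$ for all $t\in\DD\cap(0,1)$. Then the family extends to a timelike proper-time parametrized $\ell_p$-geodesic, which is a continuous curve in $\scrP(J(\mu_0,\mu_1))$.
\end{lemma}

\begin{proof}
By induction and Lemma~\ref{Le:Halves}(ii), every $\mu_t$ is supported in $J:=J(\mu_0,\mu_1)$, and every pair $(\mu_{t^-},\mu_{t^+})$ lies in $\STD_p$.

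\textbf{Step 1.} \textit{A random path on $\DD$.}
Gluing optimal couplings of consecutive measures, choose $P_n\in\scrP(J^\DD)$ under which $(x_t,x_{t+2^{-n}})$ has law in $\Opt(\mu_t,\mu_{t+2^{-n}})$ for all $t\in\DD_n\setminus\{1\}$. The coordinates outside $\DD_n$ are arbitrary. Apply Lemma~\ref{Le:Halves}(i) repeatedly, from the finest scale to the coarsest. It shows that under $P_n$,
\begin{equation}\label{Eq:Triples}
(x_{t^-},x_t,x_{t^+})\text{ has law in }\Mid(\mu_{t^-},\mu_{t^+})
\end{equation}
for all $t\in\DD_n\cap(0,1)$. These are closed conditions, and $J^\DD$ is compact and metrizable. So $(P_n)$ has a limit point $P$, and $P$ satisfies \eqref{Eq:Triples} for all $t\in\DD\cap(0,1)$.

Under $P$, the point $x_t$ has law $\mu_t$, and the law of $(x_0,x_1)$ is optimal, hence chronological. Almost surely, $\tau(x_t,x_{t+2^{-n}})=2^{-n}\,\tau(x_0,x_1)$ for all $n$ and all $t\in\DD_n\setminus\{1\}$. By \eqref{Eq:Reverse}, $\tau(x_s,x_t)\geq(t-s)\,\tau(x_0,x_1)$ for dyadic $s\leq t$. Adding these inequalities for $[0,s]$, $[s,t]$, and $[t,1]$ and using \eqref{Eq:Reverse} again, we find that they are equalities. Thus $P$-a.e.\ path $x$ satisfies \eqref{Eq:Proper} on $\DD$.

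\textbf{Step 2.} \textit{Continuity.}
Fix such a path. Suppose that $s_n<t_n$ are dyadic, $t_n-s_n\to0$, $x_{s_n}\to u$, and $x_{t_n}\to v$. By \ref{G1} and \ref{G2},
\[
x_0\leq u\leq v\leq x_1\qquad\text{and}\qquad\tau(x_0,u)+\tau(v,x_1)=\tau(x_0,x_1),
\]
so $\tau(u,v)=0$. Concatenating geodesics through $x_0,u,v,x_1$, omitting trivial pieces, gives a geodesic from $x_0$ to $x_1$. Hence $u=v$ by \ref{G3}. As $J$ is compact, $x$ is uniformly continuous. It extends to a continuous path $\eta\colon[0,1]\to J$ satisfying \eqref{Eq:Proper}.

\textbf{Step 3.} \textit{Lipschitz parametrization.}
Any finitely many points of $\eta$ lie, in their order, on a causal curve in $J$. So $\eta$ has finite $\met$-length by \ref{G1}. It is injective by \eqref{Eq:Proper} and \ref{G2}. Therefore the fraction $\lambda(t)$ of its $\met$-length covered on $[0,t]$ defines an increasing homeomorphism of $[0,1]$, and $\gamma:=\eta\circ\lambda^{-1}$ is Lipschitz. By \eqref{Eq:Proper}, $\gamma$ is a timelike geodesic with $\sfr(\gamma)=\eta$.

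Finally, $\gamma$ is a Borel function of $x$. Indeed, each $\eta_t$ is a limit of coordinates of $x$, length is lower semicontinuous, and $\lambda^{-1}(s)<t$ if and only if $s<\lambda(t)$. The laws of $\eta_t$ under $P$ form the required extension.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
Let $\omega$ minimize $KT_\omega^2$ over the compact set $\Opt(\mu_0,\mu_1)$. It is chronological by Definition~\ref{Def:STD}. The pair $(\mu_0,\mu_1)$ is $(j,k)$-admissible for
\[
j:=-K^-D^2/N,\qquad k:=KT_\omega^2/N.
\]

\textbf{Step 1.} \textit{Bisection.}
Let $\mu_{1/2}$ be the midpoint from Proposition~\ref{Pr:Midpoint}. It has bounded density, and both $(\mu_0,\mu_{1/2})$ and $(\mu_{1/2},\mu_1)$ lie in $\STD_p$ by Lemma~\ref{Le:Halves}(ii). By gluing and Lemma~\ref{Le:Halves}(i), any optimal coupling of either pair is a marginal of an element of $\Mid(\mu_0,\mu_1)$. The law of $2\tau$ under it is therefore the law of $\tau$ under an optimal coupling of $\mu_0$ and $\mu_1$. So both pairs are $(j/4,k/4)$-admissible.

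Iterating, we obtain a family $(\mu_t)_{t\in\DD}$ as in Lemma~\ref{Le:Lift} such that, with $\delta:=t^+-t$,
\begin{align*}
\scrU_N(\mu_t)&\geq\sigma_{4\delta^2k}\,\big[\scrU_N(\mu_{t-\delta})+\scrU_N(\mu_{t+\delta})\big],\\
\scrV_N(\mu_t)&\geq\sigma_{4\delta^2j}\,\big[\scrV_N(\mu_{t-\delta})+\scrV_N(\mu_{t+\delta})\big].
\end{align*}

\textbf{Step 2.} \textit{The two inequalities.}
The right-hand sides of \eqref{Eq:U} and \eqref{Eq:V} solve $f''+kf=0$ and $f''+jf=0$, respectively, and agree with the left-hand sides at $t=0$ and $t=1$. By \eqref{Eq:ODE} and induction on $n$, both inequalities hold on every $\DD_n$. Lemma~\ref{Le:Lift} extends the family to a timelike proper-time parametrized $\ell_p$-geodesic. Upper semicontinuity of $\scrU_N$ and $\scrV_N$ then gives both inequalities on $[0,1]$.

\textbf{Step 3.} \textit{The uniform bound.}
With $\theta:=D\sqrt{K^-/N}$, we have
\[
\sigma_j^{(1-t)}+\sigma_j^{(t)}=\frac{\cosh((t-1/2)\,\theta)}{\cosh(\theta/2)}\geq\frac1{\cosh(\theta/2)}\geq\rme^{-\theta/2}.
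\]
So \eqref{Eq:V} implies \eqref{Eq:Bound}. The entropies are finite by \eqref{Eq:Jensen}.
\end{proof}

\begin{remark}
The constant in \eqref{Eq:Bound} relies on iterating the inequality for $\scrV_N$ itself. If one iterates only the cruder one-step factor $\rme^{D\sqrt{K^-N}/2}$, with $D$ halved at each scale, the product is $\rme^{D\sqrt{K^-N}}$. This is the constant in the metric result \cite[Thm.~1.2]{rajalaB}.
\end{remark}

\end{document}
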